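\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Examples}[section]
\newtheorem{assumption}{Assumption}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Level sets and Laplacians on hyperbolic attractors]{Level sets and self-adjoint Laplacians on hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alikhanloo and Hinz on the existence of self-adjoint Laplacians on hyperbolic attractors with Gibbs $u$-measures. Closability, locality and the Markov property are all read off from one lemma: An $L^2$-limit of leafwise gradients vanishes on every level set of the limit function. The lemma comes down to the fundamental theorem of calculus. We also observe that the part of the theorem concerning compactly supported functions needs a topological hypothesis, which holds for compact attractors.
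\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

We revisit the construction of Laplacians on hyperbolic attractors, \cite{BDV, HaPe}, that act along the unstable leaves and are self-adjoint with respect to a Gibbs $u$-measure, \cite{CLP17, PesinSinai}. It is due to Alikhanloo and Hinz, \cite{AH20, AH21}. Their main result, \cite[Theorem 2.1]{AH20}, says that the leafwise Dirichlet integral is closable and that its closure is a local Dirichlet form, \cite{BH91, FOT94}. The Laplacian is the generator of this form. We give a simpler proof.

The proof in \cite{AH20} has four stages. On each local leaf a weighted Sobolev space is built and shown to be complete, using a weighted divergence, a space of test fields and distributional gradients, \cite[Appendix C]{AH20}. The resulting forms are integrated over a measurable field of Hilbert spaces by the superposition theorem of Albeverio and R\"ockner, \cite[Theorem 1.2]{AR90}. An exhaustion argument passes from rectangles to the whole space. Finally, a general theorem, \cite[Theorem 3.1.1]{FOT94}, transfers the Markov property to the closure. In \cite{AH21} the first stage is shortened for densities with two-sided bounds by quoting the completeness of the unweighted Sobolev space, and the other three stages are kept. We know of no further proof.

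We use none of these stages. Instead we show that if $\varphi_n\to u$ and $\nabla\varphi_n\to g$ in $L^2$, then
\[g=0\quad\text{almost everywhere on $\{u=c\}$}\]
for every constant $c$. For $u=0$ this is closability. Applied to two functions it gives locality, and for $c=1$ it lets us pass to the limit in the truncation at height one, which is the Markov property. To prove it we only have to show that one Borel set is null. This can be checked on each local leaf separately, so overlaps of rectangles do not matter and nothing has to be selected measurably or glued. On a local leaf it is a fact about functions of one variable. We never integrate by parts, so the low regularity of leaves and densities causes no extra work.

The ingredients are classical. Summing a fast subsequence to get convergence along almost every curve is Fuglede's device, \cite[Theorem 3]{Fuglede}. For Sobolev functions the vanishing of gradients on level sets is well known, \cite[Lemma 7.7]{GT}, and so is its proof along curves, see for instance \cite{HKST}. Alberti, Bate and Marchese use subsequences and a decomposition into curves to close directional derivatives on $C^1_c(\mathbb{R}^d)$, \cite[Section 4]{ABM}. A Euclidean closability criterion in terms of coordinate lines, which also avoids the superposition theorem, is given by Osada, \cite[Lemma 4.1]{Osada}. Our contribution is to prove the level set statement first, before any closed gradient is available, and to derive the whole theorem from it.

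In Section \ref{S:Laplacians} we state the abstract result, Theorem \ref{T:main}, prove the level set statement, Lemma \ref{L:level}, and deduce the theorem. Semigroups and diffusions follow in Corollaries \ref{C:semigroup} and \ref{C:diffusion}. In Section \ref{S:hyperbolic} we specialize to attractors, Theorem \ref{T:pha}. The appendices concern the formulation of the theorem. Appendix \ref{S:measurable} justifies a measurability convention that is tacit in \cite{AH20, AH21}. Appendix \ref{S:examples} shows that part (iii) of \cite[Theorem 2.1]{AH20} can fail for noncompact sets; this is why our part (iii) carries hypotheses on the topology.

\section{Dirichlet forms and Laplacians via level sets}\label{S:Laplacians}

Throughout, $M$ is a smooth Riemannian manifold, $A\subset M$ is a Borel set and $\mu$ is a Borel probability measure on $A$. All manifolds are second countable.

\begin{assumption}\label{A:leaves}
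The set $A$ is a disjoint union of injectively immersed $C^1$ submanifolds of $M$, called \emph{leaves}. If $W(x)$ denotes the leaf through $x$, then the orthogonal projection of $T_xM$ onto $T_xW(x)$ is a Borel function of $x\in A$.
\end{assumption}

By a \emph{rectangle} we mean a Borel set $\mathcal{R}\subset A$ of positive measure, together with a measurable partition $\mathcal{P}$ of $\mathcal{R}$ into open subsets $B$ of leaves, called \emph{plaques}. Its quotient measure $\hat{\mu}$ and its conditional measures $\mu_B$, \cite{Rokhlin}, satisfy
\begin{equation}\label{E:disintegration}
\int_{\mathcal{R}}h\:d\mu=\int_{\mathcal{P}}\int_B h\:d\mu_B\:\hat{\mu}(dB)
\end{equation}
for all Borel functions $h\geq 0$. Let $m_B$ be the Riemannian volume of $B$.

\begin{assumption}\label{A:measure}
Countably many rectangles cover $\mu$-almost all of $A$, and in each of them $\hat{\mu}$-a.e.\ conditional measure $\mu_B$ has a density with respect to $m_B$ that is locally bounded away from zero on $B$.
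\end{assumption}

These two assumptions follow from those of \cite[Theorem 2.1]{AH20}, where the densities are bounded, continuous and strictly positive and the rectangles come from an exhaustion by compact sets.

Let $C^{u,1}(A)$ consist of the Borel functions on $A$ that are $C^1$ on every leaf. For such a function $\varphi$ let $\nabla\varphi(x)\in T_xW(x)\subset T_xM$ be its gradient along $W(x)$. We put
\[\overline{\mathcal{D}}_0(\mathcal{E}):=\big\{\varphi\in C^{u,1}(A):\ \varphi,\ \|\nabla\varphi\|\in L^2(A,\mu)\big\},\qquad \mathcal{D}_0(\mathcal{E}):=\overline{\mathcal{D}}_0(\mathcal{E})\cap C_c(A)\]
and
\begin{equation}\label{E:form}
\mathcal{E}(\varphi,\psi):=\int_A\langle\nabla\varphi,\nabla\psi\rangle\:d\mu,\qquad \mathcal{E}(\varphi):=\mathcal{E}(\varphi,\varphi).
\end{equation}
As in \cite{AH20}, gradients of elements of $\overline{\mathcal{D}}_0(\mathcal{E})$ are regarded as measurable vector fields, hence as elements of the Hilbert space $L^2(A,TM,\mu)$. This is already implicit in calling $\mathcal{E}$ a bilinear form on $\overline{\mathcal{D}}_0(\mathcal{E})$; see Appendix \ref{S:measurable} for a justification.

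A form is \emph{closable} if $\mathcal{E}(\varphi_n)\to 0$ for every $\mathcal{E}$-Cauchy sequence with $\varphi_n\to 0$ in $L^2(A,\mu)$. A densely defined closed form $(\mathcal{E},\mathcal{F})$ is a \emph{Dirichlet form} if for all $u\in\mathcal{F}$ we have $u\wedge 1\in\mathcal{F}$ and $\mathcal{E}(u\wedge 1)\leq\mathcal{E}(u)$. We call it \emph{local} if
\begin{equation}\label{E:local}
\mathcal{E}(u,v)=0\quad\text{whenever $u,v\in\mathcal{F}$, $c\in\mathbb{R}$ and $(u-c)v=0$ $\mu$-a.e.}
\end{equation}
This includes the locality required in \cite{AH20}, which is the case $c=0$, $u=F(w)$, $v=G(w)$ with smooth functions $F$ and $G$ having disjoint supports. It also includes strong locality in the sense of \cite{FOT94}.

By the representation theorem, \cite[Theorem VIII.15]{RS80}, a densely defined closed nonnegative symmetric form $(\mathcal{E},\mathcal{F})$ determines a non-positive self-adjoint operator $L$, its \emph{generator}: A function $u\in\mathcal{F}$ is in $\mathcal{D}(L)$ if and only if $\mathcal{E}(u,\cdot)$ is $L^2$-continuous, and then
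\begin{equation}\label{E:generator}
\int_A Lu\:v\:d\mu=-\mathcal{E}(u,v),\quad v\in\mathcal{F}.
\end{equation}

The following is the theorem of Alikhanloo and Hinz.

\begin{theorem}\label{T:main}
Let Assumptions \ref{A:leaves} and \ref{A:measure} be satisfied.
\begin{enumerate}
\item[(i)] The form $(\mathcal{E},\overline{\mathcal{D}}_0(\mathcal{E}))$ is closable on $L^2(A,\mu)$. Its closure $(\mathcal{E},\overline{\mathcal{D}}(\mathcal{E}))$ is a local Dirichlet form whose domain contains $\mathbf{1}$.
\item[(ii)] The closure has a non-positive self-adjoint generator $\overline{\mathcal{L}}$, related to it by (\ref{E:generator}). For every $u\in\mathcal{D}(\overline{\mathcal{L}})$ we have $\int_A\overline{\mathcal{L}}u\:d\mu=0$, and the spectrum of $-\overline{\mathcal{L}}$ has minimum zero.
\item[(iii)] If $A$ is locally compact, then $(\mathcal{E},\mathcal{D}_0(\mathcal{E}))$ closes to a local Dirichlet form $(\mathcal{E},\mathcal{D}(\mathcal{E}))$ with a non-positive self-adjoint generator $\mathcal{L}$. If $A$ is compact, or if $A$ is closed and $M$ is complete, then $\mathbf{1}\in\mathcal{D}(\mathcal{E})$, and all of (ii) holds for $\mathcal{L}$.
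\end{enumerate}
\end{theorem}

\begin{remark}\label{R:iii}
In \cite{AH20} local compactness is said to follow from the standing assumptions, and (iii) is stated with no further condition on $A$. In that generality it is false, see Appendix \ref{S:examples}. If $\mathcal{D}_0(\mathcal{E})$ is defined with $C(A)$ in place of $C_c(A)$, as in \cite{AH21}, then the proof below gives all of (iii) for arbitrary $A$.
\end{remark}

The theorem rests on the next lemma.

\begin{lemma}\label{L:level}
Let Assumptions \ref{A:leaves} and \ref{A:measure} be satisfied, and let $(\varphi_n)_n\subset\overline{\mathcal{D}}_0(\mathcal{E})$ be such that $\varphi_n\to u$ in $L^2(A,\mu)$ and $\nabla\varphi_n\to g$ in $L^2(A,TM,\mu)$. Then for any $c\in\mathbb{R}$ we have $g=0$ $\mu$-a.e.\ on $\{u=c\}$.
\end{lemma}

\begin{proof}
Fix Borel versions of $u$ and $g$. After passing to a subsequence along which the $L^2$-errors are summable, we have
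\begin{equation}\label{E:majorant}
\sum_n\big(|\varphi_n-u|+\|\nabla\varphi_n-g\|\big)\leq h\quad\text{everywhere on $A$}
\end{equation}
for some Borel function $h:A\to[0,\infty]$ in $L^2(A,\mu)$. We must show that
\[N:=\{u=c,\ g\neq 0,\ h<\infty\}\]
is a null set. At each point of $N$ we have $\varphi_n\to c$, and $g=\lim_n\nabla\varphi_n$ is a nonzero vector tangent to the leaf.

By (\ref{E:disintegration}) and Assumption \ref{A:measure}, $h$ is locally $m_B$-integrable on almost every plaque $B$, and it is enough to prove $m_B(N\cap B)=0$ for these plaques. Such a plaque is covered by countably many coordinate cubes $\kappa:[0,1]^k\to B$. Fix one, and fix a direction $i$. By Fubini's theorem $h\circ\gamma$ is integrable for almost every segment $\gamma(t)=\kappa(y_1,\dots,y_{i-1},t,y_{i+1},\dots,y_k)$. For such $\gamma$ and all $s,t\in T:=\gamma^{-1}(N)$, dominated convergence by (\ref{E:majorant}) gives
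\[\int_s^t\langle g\circ\gamma,\dot{\gamma}\rangle\:d\tau=\lim_n\int_s^t(\varphi_n\circ\gamma)'\:d\tau=\lim_n\big[\varphi_n(\gamma(t))-\varphi_n(\gamma(s))\big]=c-c=0.\]
So the primitive of $\langle g\circ\gamma,\dot{\gamma}\rangle$ is constant on $T$, and its derivative is zero at every non-isolated point of $T$ where it exists. Since $T$ has only countably many isolated points, Lebesgue's differentiation theorem yields $\langle g\circ\gamma,\dot{\gamma}\rangle=0$ a.e.\ on $T$.

By Fubini's theorem again, $\langle g\circ\kappa,\partial_i\kappa\rangle=0$ a.e.\ on $\kappa^{-1}(N)$ for each $i$. A nonzero tangent vector cannot be orthogonal to all the $\partial_i\kappa$, so $\kappa^{-1}(N)$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\mathcal{C}$ stand for $\overline{\mathcal{D}}_0(\mathcal{E})$ or, if $A$ is locally compact, for $\mathcal{D}_0(\mathcal{E})$. Put $U=M$ in the first case, and in the second choose an open set $U\subset M$ containing $A$ as a relatively closed subset. Leafwise gradients of functions in $C_c^1(U)$ are projections of their gradients in $M$. Hence $\mathcal{C}$ contains $C^1_c(U)|_A$ and is dense in $L^2(A,\mu)$.

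\emph{Closability.} If $(\varphi_n)_n\subset\mathcal{C}$ is $\mathcal{E}$-Cauchy and tends to zero in $L^2(A,\mu)$, then $\nabla\varphi_n$ has an $L^2$-limit $g$. Lemma \ref{L:level} with $u=0$ and $c=0$ gives $g=0$, that is, $\mathcal{E}(\varphi_n)\to 0$. The domain $\mathcal{F}$ of the closure therefore consists of the limits $u$ as in the lemma with $\varphi_n\in\mathcal{C}$, the gradient $\nabla u:=g$ is well defined, and (\ref{E:form}) holds on $\mathcal{F}$. The lemma now reads
\begin{equation}\label{E:level}
\nabla u=0\quad\text{$\mu$-a.e.\ on $\{u=c\}$},\qquad u\in\mathcal{F},\ c\in\mathbb{R}.
\end{equation}

\emph{Locality.} If $(u-c)v=0$ a.e., then by (\ref{E:level}) one of $\nabla u$ and $\nabla v$ vanishes at almost every point. This is (\ref{E:local}).

\emph{Markov property.} Given $u\in\mathcal{F}$, take $\varphi_n\in\mathcal{C}$ converging to $u$ in $\mathcal{F}$ and a.e. Choose $F_n\in C^1(\mathbb{R})$ with $F_n(t)=t$ for $t\leq 1$, $0\leq F_n'\leq 1$, and $F_n'(t)=0$ for $t\geq 1+1/n$. Then $F_n(\varphi_n)\in\mathcal{C}$ and $F_n(\varphi_n)\to u\wedge 1$ in $L^2(A,\mu)$. Outside $\{u=1\}$ we have $F_n'(\varphi_n)\to\mathbf{1}_{\{u<1\}}$ a.e., and on $\{u=1\}$ we have $\nabla u=0$ a.e.\ by (\ref{E:level}). Thus
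\[\nabla F_n(\varphi_n)=F_n'(\varphi_n)(\nabla\varphi_n-\nabla u)+F_n'(\varphi_n)\nabla u\longrightarrow\mathbf{1}_{\{u<1\}}\nabla u\]
in $L^2(A,TM,\mu)$. It follows that $u\wedge 1\in\mathcal{F}$ and $\mathcal{E}(u\wedge 1)\leq\mathcal{E}(u)$.

\emph{Generator and constants.} The representation theorem provides the generator $L$. If $\mathbf{1}\in\mathcal{F}$, then $\mathcal{E}(\mathbf{1},\cdot)=0$ by (\ref{E:level}). Hence $L\mathbf{1}=0$, so that zero is an eigenvalue, and $v=\mathbf{1}$ in (\ref{E:generator}) gives $\int_ALu\:d\mu=0$. We always have $\mathbf{1}\in\overline{\mathcal{D}}_0(\mathcal{E})$, and $\mathbf{1}\in\mathcal{D}_0(\mathcal{E})$ if $A$ is compact. A complete manifold carries cut-off functions $\chi_n\in C_c^1(M)$ with $0\leq\chi_n\leq 1$, $\chi_n\to 1$ pointwise and gradients tending to zero uniformly, \cite{Gaffney}. If $A$ is closed, their restrictions lie in $\mathcal{D}_0(\mathcal{E})$ and show that $\mathbf{1}\in\mathcal{D}(\mathcal{E})$.
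\end{proof}

The probabilistic consequences are drawn from the general theory, as in \cite{AH20}. We keep Assumptions \ref{A:leaves} and \ref{A:measure} and use the terminology of \cite{FOT94}.

\begin{corollary}\label{C:semigroup}
The operators $\overline{P}_t=e^{t\overline{\mathcal{L}}}$, $t>0$, form a symmetric Markov semigroup which is conservative and recurrent and preserves $\mu$. The same holds for $P_t=e^{t\mathcal{L}}$ if $A$ is locally compact and $\mathbf{1}\in\mathcal{D}(\mathcal{E})$.
\end{corollary}

\begin{proof}
The semigroup of a Dirichlet form is Markov, \cite[Theorem 1.4.1]{FOT94}, and it is recurrent if $\mathbf{1}$ is in the form domain and has zero energy, \cite[Theorem 1.6.3]{FOT94}. Since the generator annihilates $\mathbf{1}$, the semigroup fixes $\mathbf{1}$, and by symmetry it preserves $\mu$.
\end{proof}

\begin{corollary}\label{C:diffusion}
If $A$ is locally compact and $\supp\mu=A$, then $(\mathcal{E},\mathcal{D}(\mathcal{E}))$ is regular and strongly local. Up to equivalence there is exactly one $\mu$-symmetric Hunt diffusion $(X_t)_{t\geq 0}$ on $A$ such that $x\mapsto\mathbb{E}^x[u(X_t)]$ is a quasi-continuous version of $P_tu$ for all bounded Borel $u$ and $t>0$. If $\mathbf{1}\in\mathcal{D}(\mathcal{E})$, its life time is infinite for quasi-every starting point.
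\end{corollary}

\begin{proof}
The space $\mathcal{D}_0(\mathcal{E})$ is dense in $\mathcal{D}(\mathcal{E})$ by definition. It is uniformly dense in $C_c(A)$ because it contains $C_c^1(U)|_A$. This is regularity, and strong locality follows from (\ref{E:local}). Every form with these two properties has an associated diffusion with the stated uniqueness and quasi-continuity, \cite[Theorems 4.2.3, 4.2.7, 7.2.1 and 7.2.2]{FOT94}. The last claim follows from $P_t\mathbf{1}=\mathbf{1}$ and quasi-continuity.
\end{proof}

\section{Hyperbolic attractors}\label{S:hyperbolic}

Now let $M$ be compact and let $f$ be a $C^{1+\alpha}$ diffeomorphism of $M$. Let $\Lambda=\bigcap_{n\geq 0}f^n(O)$, where $O$ is open and $\overline{f(O)}\subset O$. We assume that $\Lambda$ is a \emph{partially hyperbolic attractor}: Over $\Lambda$ there is an invariant splitting $E^s\oplus E^c\oplus E^u$ of the tangent bundle such that $df$ uniformly contracts $E^s$, uniformly expands $E^u$, and has rates on $E^c$ lying strictly in between. The case $E^c=\{0\}$ is called \emph{uniformly hyperbolic}. A \emph{Gibbs $u$-measure} is an $f$-invariant Borel probability measure on $\Lambda$ whose conditional measures on local unstable manifolds are absolutely continuous.

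We need the same facts from dynamics as \cite{AH20}; see \cite[Theorem 4]{PesinSinai}, \cite[Section 9]{HaPe}, \cite[Chapter 11]{BDV} and \cite{CLP17}.

\begin{theorem}\label{T:dynamics}
Let $f$ and $\Lambda$ be as above.
\begin{enumerate}
\item[(i)] The global unstable manifolds $W^u(x)$, $x\in\Lambda$, are injectively immersed $C^1$ submanifolds tangent to the continuous bundle $E^u$, and they partition $\Lambda$. Each point has a neighborhood in $\Lambda$, a \emph{box}, which is homeomorphic to the product of an open disc and a transversal, the discs corresponding to open subsets of the $W^u(x)$.
\item[(ii)] Gibbs $u$-measures exist. In a box, almost all conditional measures of a Gibbs $u$-measure have continuous and strictly positive densities.
\item[(iii)] Every Gibbs $u$-measure has support $\Lambda$ if each $W^u(x)$ has a dense orbit in $\Lambda$, or if $\Lambda$ is uniformly hyperbolic and $f|_\Lambda$ is topologically transitive.
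\end{enumerate}
\end{theorem}

With these we recover \cite[Theorem 3.3]{AH20}.

\begin{theorem}\label{T:pha}
For any Gibbs $u$-measure $\mu$ on $\Lambda$, all conclusions of Theorem \ref{T:main} and Corollary \ref{C:semigroup} hold for $A=\Lambda$ with leaves $W^u(x)$. If $\supp\mu=\Lambda$, in particular in the cases of Theorem \ref{T:dynamics} (iii), so do those of Corollary \ref{C:diffusion}.
\end{theorem}

\begin{proof}
Theorem \ref{T:dynamics} (i) gives Assumption \ref{A:leaves}. The discs of a box are the fibers of a continuous map to the transversal, so they form a measurable partition. Finitely many boxes cover the compact set $\Lambda$. Those of positive measure are rectangles, and they satisfy Assumption \ref{A:measure} by Theorem \ref{T:dynamics} (ii). Compactness also gives the hypotheses of Theorem \ref{T:main} (iii).
\end{proof}

\begin{remark}
Attractors with singularities and nonuniformly hyperbolic attractors are treated in \cite[Sections 7 and 8]{AH20} by checking the hypotheses of the abstract theorem on a set $A$ of full measure. As these hypotheses imply ours, Theorem \ref{T:main} can be substituted there. Such a set $A$ need not be compact, so for part (iii) one should use $C(A)$ as in Remark \ref{R:iii}.
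\end{remark}

\appendix

\section{Measurability of leafwise gradients}\label{S:measurable}

For $\overline{\mathcal{D}}_0(\mathcal{E})$ to be a vector space, the gradient of a sum of two of its elements must have a measurable norm. This is taken for granted in \cite{AH20, AH21}, and it is needed to state the theorem, whichever proof is used. In a box as in Section \ref{S:hyperbolic} it is clear, because leafwise derivatives are limits of Borel difference quotients. For completeness we check it in the abstract setting.

\begin{proposition}
Under Assumptions \ref{A:leaves} and \ref{A:measure} the gradient of any $\varphi\in C^{u,1}(A)$ is a Borel vector field on a Borel set of full measure.
\end{proposition}

\begin{proof}
We work in one rectangle and discard the null set of plaques excepted in Assumption \ref{A:measure}. Let $\mu_x$ be the conditional measure of the plaque through $x$, let $k(x)=\dim W(x)$, and let $U(x,r)$ denote balls in $M$. Let $G$ be the set of pairs $(x,w)$ with $w\in T_xW(x)$ such that for all rational $\varepsilon>0$
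\[\lim_n n^{k(x)}\mu_x\big(\big\{y\in U(x,\tfrac1n):\ |\varphi(y)-\varphi(x)-\langle w,\exp_x^{-1}y\rangle|>\tfrac{\varepsilon}{n}\big\}\big)=0.\]
Since $\varphi$, the tangent spaces and the kernel $x\mapsto\mu_x$ are Borel, $G$ is Borel in $TM$.

Cover a plaque by countably many open pieces $V$ that are embedded in $M$ and have finite volume. For $x\in V$ and $y\to x$ in $V$ we have
\[\varphi(y)-\varphi(x)=\langle\nabla\varphi(x),\exp_x^{-1}y\rangle+o(d(x,y)).\]
If $w\neq\nabla\varphi(x)$, then for small $\varepsilon$ and large $n$ the set in the definition of $G$ contains a fixed proportion of the volume of $V\cap U(x,\frac1n)$. The density is bounded below near $x$, so $(x,w)\notin G$. On the other hand, $(x,\nabla\varphi(x))\in G$ as soon as $\mu_x(U(x,r)\setminus V)=o(r^{k(x)})$. This holds for almost every $x\in V$, because the derivative of a measure singular to $m_V$ with respect to $m_V$ vanishes $m_V$-a.e., \cite[Sections 2.8 and 2.9]{Federer}.

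Thus $G$ is a Borel subset of the graph of $\nabla\varphi$. An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse, \cite[Corollary 15.2]{Kechris}. So the projection of $G$ to $A$ is a Borel set on which $\nabla\varphi$ is Borel. It has full measure in each plaque, hence in the rectangle.
\end{proof}

\section{Compact supports on noncompact sets}\label{S:examples}

The following examples show that neither of the two hypotheses in Theorem \ref{T:main} (iii) can simply be omitted. In both, each leaf is a rectangle with a single plaque and constant density, and $A$ is an increasing union of compact sets made of finitely many leaves. All assumptions of \cite[Theorem 2.1]{AH20} are therefore met.

\begin{examples}\mbox{}
\begin{enumerate}
\item[(i)] Let $A\subset\mathbb{R}^2$ be the union of the circles $S_1,S_2,\dots$ about the origin with rational radii in $[1,2]$. Let $\mu=\sum_j2^{-j}\sigma_j$, where $\sigma_j$ is normalized arc length on $S_j$. No point of $A$ has a compact neighborhood in $A$. Hence $C_c(A)=\{0\}$, and $\mathcal{D}_0(\mathcal{E})$ is not dense.
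\item[(ii)] Let $M=\mathbb{R}^2\setminus\{0\}$. For $j\geq 0$ let $S_j$ be the circle having the segment $[2^{-2j-1},2^{-2j}]\times\{0\}$ as a diameter, and let $I_j=(2^{-2j-2},2^{-2j-1})\times\{0\}$. Take the $S_j$ and $I_j$ as leaves. Their union $A$ is closed in $M$, hence locally compact, and has finite length $b$. Let $\mu$ be normalized arc length. The required compact sets are $S_0\cup I_0\cup\dots\cup I_{\ell-1}\cup S_\ell$, $\ell\geq 1$. Any $\varphi\in\mathcal{D}_0(\mathcal{E})$ is continuous and vanishes near the origin, so integration along a simple path in $A$ gives
\[\sup_A|\varphi|\leq b\int_A\|\nabla\varphi\|\:d\mu\leq b\:\mathcal{E}(\varphi)^{1/2}.\]
Consequently the spectrum of $-\mathcal{L}$ lies in $[b^{-2},\infty)$, and $\mathbf{1}\notin\mathcal{D}(\mathcal{E})$.
\end{enumerate}
\end{examples}

\end{document}
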